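\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\sgn}{{\rm sgn}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Creation operators for 1-d interacting Fermions:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pair potentials for which a particle can be added to a one--dimensional system by an integral operator supported on interlacing configurations. The kernel need not factorise. It is only required to have a non--degenerate power behaviour at the corners of the integration domain. If such an operator leads from $N$ to $N+1$ particles for a single $N\geq2$, in any external field, then the potential is of rational, hyperbolic or trigonometric Calogero--Moser--Sutherland type. Thus Kohler's sufficient condition is also necessary, and the elliptic potential is excluded although it is integrable. We also obtain the particle number intertwiners conjectured by Correa, Inzunza and Lechtenfeld.
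\end{abstract}

\section{Introduction}
\label{sec1}

The Calogero--Moser--Sutherland (CMS) models \cite{cal71,sut71} are the standard examples of exactly solvable particles with an interaction of non--zero range. In these models the number of particles can be raised by an integration. An eigenfunction $\psi$ for $N$ particles yields an eigenfunction $\int K(x,y)\psi(y)\,dy$ for $N+1$ particles, the integral being taken over
\begin{equation}
\label{interlacing}
x_1\geq y_1\geq x_2\geq\ldots\geq y_N\geq x_{N+1}\ .
\end{equation}
Formulae of this kind were found for Jack polynomials \cite{oko97,kuz03} and for matrix Bessel functions \cite{guh02}.

Kohler \cite{koh08} interpreted $K$ as the kernel of a creation operator. By his main theorem, a product of pair factors $e^{\pm F}$ is such a kernel if $f=F'$ is odd and satisfies
\begin{equation}
\label{threeterm}
f(x)f(y)+f(y)f(z)+f(z)f(x)={\rm const.}\quad\mbox{for }x+y+z=0\ .
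\end{equation}
The pair potential is then $f^2-f'$ up to a constant. This covers the rational, hyperbolic and trigonometric CMS models. For these models the construction is now well developed. Interlacing integrals represent the Heckman--Opdam function \cite{bor15}, and they were recently shown \cite{che26} to agree with the recursions of \cite{hal15,bel25}. They also intertwine Dyson Brownian motions \cite{ram18}.

All these results start from a given potential and a given kernel. The converse results known to us concern either product functions or other properties of the Hamiltonian. The derivation of (\ref{threeterm}) in \cite{koh08} begins with a product Ansatz. Product ground states were classified by Sutherland and Calogero \cite{sut75,cal75}, and symmetric commuting families of differential operators by Oshima and Sekiguchi \cite{osh95}. The last two classifications also admit the Weierstrass potential.

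Two examples show that product kernels do not tell the whole story. First, every regular potential has an interlacing kernel leading from one particle to two. Second, for every $N$ the inverse square potential has kernels which contain a Bessel function of all the coordinates. One might therefore hope that a more complicated kernel exists for other potentials, in particular for the elliptic one.

We show that it does not. The idea is to examine $K$ only near one corner of the box (\ref{interlacing}). There its Taylor coefficients obey transport equations, as in Hadamard's method for the wave equation. These equations are overdetermined. At the third order they force a functional equation on the potential, which we solve completely.

Section~\ref{sec2} states and discusses Theorem~\ref{theo}. Section~\ref{sec3} treats several models. The proofs of the theorem and of the result on the functional equation are in Sec.~\ref{sec4}.

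\section{Statement of the result}
\label{sec2}

Let $0<\ell\leq\infty$. The $n$--particle Hamiltonian is
\begin{equation}
H_n=-\sum_{i=1}^n\frac{\partial^2}{\partial x_i^2}+2\cV_n\ ,\qquad
\cV_n(x)=\sum_{i<j}V(x_i-x_j)+\sum_iU(x_i)\ ,
\end{equation}
on the chamber $X_n=\{x_1>\ldots>x_n,\ x_1-x_n<\ell\}$. The pair potential $V$ is smooth on $(0,\ell)$ and is extended as an even function. The external field $U$ is smooth on $\mathbb R$. Both may be complex, and nothing is assumed about $V$ at the origin.

As in \cite{koh08} there are two settings. On the line, $\ell=\infty$ and $V$ is bounded at infinity. On the circle, $\ell$ is finite and $V(\ell-x)=V(x)$. We use these conditions only to conclude that an affine $V$ is constant.

Let $I\subset X_{N+1}\times X_N$ be the set (\ref{interlacing}). For fixed $x$ it is a box. Its corners with distinct coordinates arise by deleting one entry $x_m$ from $x$. As $x$ varies they sweep out manifolds $\Sigma_m$, $1\leq m\leq N+1$. We call $\Sigma_m$ an {\em inner} corner if $1<m<N+1$. Near $\Sigma_m$ we label the entries of $y$ by $J=\{1,\ldots,N+1\}\setminus\{m\}$ and put
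\begin{equation}
z=x_m\ ,\qquad s_i=\sgn(m-i)\,(x_i-y_i)\ ,\quad i\in J\ .
\end{equation}
Locally $I$ is then the orthant $s_i\geq0$.

Let $\chi_\nu(s)=s_+^{\nu-1}/\Gamma(\nu)$. This distribution is entire in $\nu$, and $\chi_{-r}=\delta^{(r)}$ for $r=0,1,\ldots$. A distribution $K$ is {\em regular at $\Sigma_m$} if, near $\Sigma_m$,
\begin{equation}
\label{regular}
K=b(x,s)\prod_{i\in J}\chi_{\nu_i}(s_i)
\end{equation}
with arbitrary complex exponents $\nu_i$ and a smooth function $b$ whose {\em corner value} $\phi=b(\cdot,0)$ is not identically zero.

A {\em creation function} of energy $\epsilon\in\mathbb C$ is a distribution $K$ on $X_{N+1}\times X_N$ which is supported in $I$, is regular at the corners, and satisfies
\begin{equation}
\label{pde}
\left[H_{N+1}(x)-H_N(y)\right]K=\epsilon K\ .
\end{equation}
This is the relation $[\hat H,\hat a^\dagger]=\epsilon\,\hat a^\dagger$ of \cite{koh08}, tested on functions supported inside the chambers. We say that $K$ has momentum $k$ if a common translation of all coordinates by $d$ multiplies $K$ by $e^{ikd}$.

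\begin{theorem}[Classification]
\label{theo}
\begin{enumerate}
\item Let $N\geq2$. If a creation function exists for some $U$ and some $\epsilon$, then
\begin{equation}
\label{cms}
V(x)=c+\frac{g\,a^2}{\sinh^2(ax)}
\end{equation}
with $a,c,g\in\mathbb C$, where $a=0$ means $c+g/x^2$. It is enough that $K$ satisfies (\ref{pde}) near one inner corner and is regular there.

\item Conversely, let $V$ be given by (\ref{cms}), with $a=0$ if $g=0$, and let $U=0$. Write $g=\lambda(\lambda+1)$ with ${\rm Re}\,\lambda>-1$, and put $F(x)=\lambda\log(\sinh(a|x|)/a)$ with a branch continuous on $(0,\ell)$. For all $N\geq1$ and $k\in\mathbb C$,
\begin{align}
\label{kernel}
K_k={\bf 1}_I\exp\Big[&\sum_{i,j}F(x_i-y_j)-\sum_{i<j}F(x_i-x_j)-\sum_{i<j}F(y_i-y_j)\nonumber\\
&+ik\Big(\sum_ix_i-\sum_jy_j\Big)\Big]
\end{align}
is a creation function of momentum $k$ and energy $k^2+2Nc$.

\item In part 1 let $ga\neq0$. Then the corner value at an inner corner depends only on $z$, and it solves
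\begin{equation}
\label{onebody}
-\phi''+2U\phi=(\epsilon-2Nc)\,\phi\ .
\end{equation}
In particular, for $U=0$ every creation function of momentum $k$ has energy $k^2+2Nc$.

\item The condition $N\geq2$ is sharp. For $N=1$ and $U=0$, every $V$ which is smooth on $[0,\ell)$ has creation functions of all momenta.
\end{enumerate}
\end{theorem}

Parts 1 and 3 are the new assertions. Part 2 is Kohler's construction, and part 4 is the classical transformation operator of Sturm--Liouville theory \cite{mar86}. We include short proofs of both.

\paragraph{Condition on the potential}
For $U=0$ and any fixed $N\geq2$, the form (\ref{cms}) is necessary and sufficient. One creation function from two to three particles therefore implies the whole family (\ref{kernel}).

Let $g\neq0$. On the circle, $V$ has poles at $0$ and $\ell$ and none in between, so that $a=\pm i\pi/\ell$. On the line, a real $V$ has real $a$. Exactly the three CMS models remain.

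The place of (\ref{threeterm}) is taken by the following equation, whose proof is given in Sec.~\ref{proofprop}.

\begin{proposition}
\label{propfe}
Let $A$ and $B$ be smooth on $(0,\ell)$, with $A'-B'$ constant, and suppose that $Y=A'''=B'''$ is not identically zero. If
\begin{equation}
\label{fe}
\partial_u^3\big[Y(u+t)A(u)\big]+\partial_t^3\big[Y(u+t)B(t)\big]=Y(u)Y(t)
\end{equation}
for $u,t>0$ and $u+t<\ell$, then
\[
A'(x)=B'(x)=e+\frac{g\,a^2}{\sinh^2(ax)}
\]
with constants $g\neq0$, $a$ and $e$. Moreover $e=0$ unless $a=0$.
\end{proposition}

\paragraph{Regularity at the corners}
The amplitude $b$ may depend on all coordinates in any way. The exponents are not tied to each other or to the potential. No translation invariance, positivity or growth condition is imposed, and no condition where two particles meet. Formula (\ref{regular}) includes kernels which are smooth up to the boundary ($\nu_i=1$), all kernels (\ref{kernel}), and differential operators ($\nu_i=-r$).

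The corner value is the leading amplitude of the wave which $K$ produces from a fast $N$--particle plane wave. The requirement $\phi\not\equiv0$ says that this amplitude is present.

\paragraph{Annihilation operators and statistics}
An annihilation function is obtained by exchanging the roles of $x$ and $y$. It obeys the same equation (\ref{pde}) and is classified by the same theorem. Since only open chambers enter, part 1 applies to Bosons as well as to Fermions, and it is unaffected by an additional $\delta$--interaction.

\section{Applications}
\label{sec3}

\subsection{Elliptic CMS system}

Let $V=g\wp$ with $g\neq0$, where the Weierstrass function has the real period $\ell$ and a second finite period. This model is completely integrable \cite{osh95}. Its known kernel identity for different particle numbers contains a derivative with respect to the modulus \cite{lan10}. It therefore leads to solutions of a non--stationary equation \cite{ata19,kor26}.

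A doubly periodic potential is not of the form (\ref{cms}). Hence, for $N\geq2$, no creation function exists, whatever the exponents, the energy and the external field. In particular the extra derivative cannot be removed by multiplying the known kernel by a smooth non--vanishing factor. Having a creation function is strictly stronger than being integrable.

\subsection{The potential $1/\cosh^2$}

Table 1 of \cite{koh08} also lists $V=-a^2\lambda(\lambda+1)/\cosh^2(ax)$, with $f=a\lambda\tanh(ax)$. This entry has to be dropped. The function $\tanh$ does not solve (\ref{threeterm}): for $x=y$ the left hand side is $\tanh^2x-2\tanh x\tanh2x$, which tends to $0$ at the origin and to $-1$ at infinity.

Theorem~\ref{theo} shows that no other regular kernel can take its place. A potential which is bounded near the origin has a creation function with $N\geq2$ only if it is constant.

\subsection{Rational CMS system}

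Here there are further creation functions, and they persist in a harmonic trap. Put
\[
\tau=\sum_ix_i-\sum_jy_j\ ,\qquad \varrho=\sum_ix_i^2-\sum_jy_j^2-\tau^2\ .
\]
These variables are suggested by bordered random matrices \cite{for05}, where $\tau$ is the added diagonal entry and $\varrho/2$ the squared length of the border.

\begin{proposition}
\label{proptrap}
Let $V=\lambda(\lambda+1)/x^2$ with ${\rm Re}\,\lambda>-1$, and let $2U=\Omega^2x^2$. Let $\phi\not\equiv0$ and $h$ solve
\begin{align*}
-\phi''+\Omega^2\tau^2\phi&=\epsilon_1\phi\ ,\\
-4\varrho h''-4N(\lambda+1)h'+\Omega^2\varrho\,h&=\epsilon_2h\ ,
\end{align*}
with $h$ entire and $h(0)=1$. Then $K_0\,\phi(\tau)h(\varrho)$ is a creation function of energy $\epsilon_1+\epsilon_2$.
\end{proposition}

\paragraph{Proof}
Write $\langle v,w\rangle=\nabla_xv\cdot\nabla_xw-\nabla_yv\cdot\nabla_yw$. Then $\langle\tau,\tau\rangle=1$, $\langle\tau,\varrho\rangle=0$ and $\langle\varrho,\varrho\rangle=4\varrho$. Inside $I$ define
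\[
{\cal D}\Phi=(\Delta_x-\Delta_y)\Phi+2\langle\log K_0,\Phi\rangle\ .
\]
The kernel $K_0$ is translation invariant and homogeneous of degree $N\lambda$. Hence ${\cal D}\tau=0$ and ${\cal D}\varrho=4N(\lambda+1)$. With part 2 of the theorem we obtain, for smooth $\Phi(\tau,\varrho)$,
\[
(H_{N+1}-H_N)(K_0\Phi)=K_0\big[-\partial_\tau^2-4\varrho\,\partial_\varrho^2-4N(\lambda+1)\partial_\varrho+\Omega^2(\tau^2+\varrho)\big]\Phi\ .
\]
For ${\rm Re}\,\lambda>2$ this holds across the boundary of $I$, since $K_0$ is $C^2$. For fixed $\Phi$ it extends analytically to ${\rm Re}\,\lambda>-1$. At each corner $\tau=z$ and $\varrho=0$, so the corner value is a non--zero multiple of $\phi(z)$. $\Box$

\medskip
A power series provides $h$ for every $\epsilon_2$. For $\Omega=0$ it is the Bessel function ${}_0F_1(;N(\lambda+1);-\epsilon_2\varrho/4)$. Every combination of momentum and energy then occurs, so the assumption $a\neq0$ in part 3 is needed.

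\subsection{Integer couplings}

Correa, Inzunza and Lechtenfeld \cite{cor25} conjectured that the rational model at any integer coupling has differential operators which switch on the interaction of one further particle. They established this for small couplings and particle numbers, starting from a case found in \cite{cha98}. The operators turn out to be the corner parts of (\ref{kernel}). The idea of localising this kernel at integer coupling is due to Felder and Veselov \cite{fel09}, who constructed Baker--Akhiezer functions as its iterated residues.

\begin{proposition}
Let $U=0$, let $r\geq0$ be an integer, and consider the relation
\begin{equation}
\label{vertical}
H_{N+1}W=W\big(H_N(x_J)-\partial_z^2\big)\ ,\qquad
W=\sum_{0\leq n_i\leq r}c_n(x)\prod_{i\in J}(\partial_i-\partial_z)^{n_i}\ ,
\end{equation}
with smooth coefficients and $c_{(r,\ldots,r)}=1$.
For $V=r(r+1)a^2/\sinh^2(ax)$ such an operator exists for all $N$ and $m$. Conversely, if it exists for some $N\geq2$ and $1<m<N+1$, then $V$ has the form (\ref{cms}).
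\end{proposition}

\paragraph{Proof}
Near $\Sigma_m$ we have
\[
\Gamma(\lambda+1)^{-N}K_k=e^{ik\tau}\,b(x,s)\prod_{i\in J}\chi_{\lambda+1}(s_i)\ ,
\]
where $b$ is smooth, independent of $k$, entire in $\lambda$, and $b(x,0)=1$. By part 2 and analytic continuation, the right hand side solves (\ref{pde}) near $\Sigma_m$ with $\epsilon=k^2$ for all $\lambda$. At $\lambda=-r-1$ it is supported on $\Sigma_m$. Up to a sign it is then the kernel of
\[
\psi\mapsto\Big(\prod_{i\in J}\partial_{y_i}^r\Big)\big[b\,e^{ik\tau}\psi(y)\big]\Big|_{y=x_J}
=e^{ikz}\sum_nc_n(x)\prod_{i\in J}(\partial_i-ik)^{n_i}\psi\ .
\]
This defines the $c_n$. It proves (\ref{vertical}) on all functions $e^{ikz}\psi(x_J)$, and hence as an identity of differential operators.

Conversely, let $W$ act on functions independent of $z$. For $n\leq r$, the distribution $\delta^{(n)}(s)$ is a non--zero multiple of $s^{r-n}\delta^{(r)}(s)$. So the kernel of $W$ is regular at $\Sigma_m$ with all $\nu_i=-r$, and part 1 applies. $\Box$

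\medskip
The case $a=0$ is the existence statement conjectured in \cite{cor25}.

\section{Proofs}
\label{sec4}

\subsection{Proof of Theorem \ref{theo}}

We prove parts 1 and 3 in steps 1 to 3, using Proposition~\ref{propfe}. Parts 2 and 4 follow in steps 4 and 5.

\medskip\noindent
1.) {\em The symbol.} Fix an inner corner $\Sigma_m$. Indices run over $J$ unless stated otherwise. Let $p_i$ be real with the sign of $m-i$, so that $\sum p_i(y_i-x_i)=-\sum|p_i|s_i$. Work locally in $x$, and let $\theta(s)$ be a cut--off of small support which equals one near $s=0$. By Watson's lemma,
\[
\int K(x,y)\,\theta(s)\,e^{\sum p_i(y_i-x_i)}dy\ \sim\ \sigma(x,p)=\prod_i|p_i|^{-\nu_i}\sum_{n\in{\mathbb Z}_{\geq0}^J}\sigma_n(x)\,p^{-n}
\]
as $p\to\infty$ along rays. The formal series $\sigma$ is obtained by expanding $b$ in $s$ and replacing $s^n\chi_\nu(s)$ by $\nu(\nu+1)\cdots(\nu+n-1)|p|^{-\nu-n}$. In particular $\sigma_0=\phi$. Exponents with ${\rm Re}\,\nu\leq0$ are reduced to the classical lemma by integration by parts, and derivatives of $\theta$ contribute exponentially small terms.

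Under $K\mapsto\sigma$, the operators $\partial_{x_i}$, $\partial_z$ and $\partial_{y_i}$ become $\partial_i+p_i$, $\partial_z$ and $-p_i$. Multiplication by $y_i$ becomes $x_i+\partial_{p_i}$. Put $D=\sum p_i\partial_i$, and let $\Delta$ and $\nabla$ act on all $N+1$ variables $x$. Then (\ref{pde}) gives
\begin{equation}
\label{symbol}
\Big(D+\frac12\Delta\Big)\sigma=\Big[\cV_{N+1}(x)-\cV_N(x_J+\partial_p)-\frac\epsilon2\Big]\sigma\ ,
\end{equation}
where $\cV_N(x_J+\partial_p)$ stands for its Taylor series in $\partial_p$.

The top order of (\ref{symbol}) is $D\phi=0$. The slices $z={\rm const.}$ of $X_{N+1}$ are convex, so $\phi=\phi(z)$. On the open set where $\phi\neq0$ we write
\[
\sigma=\phi(z)\prod_i|p_i|^{-\nu_i}\exp(S_1+S_2+S_3+\ldots)\ ,
\]
where $S_n$ is a homogeneous polynomial of degree $n$ in the $1/p_i$.

\medskip\noindent
2.) {\em The transport equations.} Write $S_1=\sum A_i/p_i$. Put $\cL=\frac12\Delta+(\phi'/\phi)\partial_z$ and $P=\cV_N(x_J)$, and denote the derivatives of $P$ by $P_i$ and $P_{ij}$. Divide (\ref{symbol}) by $\sigma$. The terms of degree $0$, $-1$ and $-2$ in $p$ are
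\begin{align}
DS_1&=\sum_iV(x_i-z)+U(z)-\frac\epsilon2-\frac{\phi''}{2\phi}\ ,\label{t0}\\
DS_2&=-\cL S_1+\sum_i\frac{\nu_iP_i}{p_i}\ ,\label{t1}\\
DS_3&=-\cL S_2-\frac12\nabla S_1\cdot\nabla S_1+\sum_i\frac{P_iA_i}{p_i^2}-\frac12\sum_{i,j}\frac{\nu_i(\nu_j+\delta_{ij})P_{ij}}{p_ip_j}\ .\label{t2}
\end{align}
No positive power of $p_i$ occurs on the right. Therefore, in $S_1$, $S_2$ and $S_3$, {\em the coefficient of a monomial which does not contain $1/p_i$ is independent of $x_i$}.

We denote the coefficient of $1/(p_ip_j)$ in $S_2$ by $S_{ij}$, and that of $1/(p_ip_jp_l)$ in $S_3$ by $S_{ijl}$. Repeated indices are allowed. Each coefficient depends only on $z$ and on the variables named by its indices. In particular (\ref{t0}) separates:
\begin{equation}
\label{ai}
\partial_iA_i=V(x_i-z)+e_i(z)\ ,\qquad \sum_ie_i=U-\frac\epsilon2-\frac{\phi''}{2\phi}\ .
\end{equation}

\medskip\noindent
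3.) {\em The compatibility condition.} Choose $i<m<j$ and put $Y=V''$. Where no argument is shown, $Y$ is taken at $x_i-x_j$. Thus $P_{ij}=-Y$.

Differentiate the coefficient of $1/p_i$ in (\ref{t1}) with respect to $x_j$, and that of $1/p_j$ with respect to $x_i$. This gives
\[
\partial_j^2S_{ij}=-\nu_iY\ ,\qquad \partial_i^2S_{ij}=-\nu_jY\ .
\]
Consequently
\begin{equation}
\label{nu}
\partial_i^2\partial_j^2S_{ij}=-\nu_iY''\ ,\qquad(\nu_i-\nu_j)\,Y''=0\ .
\end{equation}
In the same way the coefficients of $1/p_i^2$ and $1/p_j^2$ in (\ref{t2}) give
\begin{equation}
\label{siij}
\begin{aligned}
\partial_j^2S_{iij}&=-YA_i+\tfrac12\nu_i(\nu_i+1)Y'\ ,\\
\partial_i^2S_{ijj}&=-YA_j-\tfrac12\nu_j(\nu_j+1)Y'\ .
\end{aligned}
\end{equation}
The coefficient of $1/(p_ip_j)$ in (\ref{t2}) is
\begin{equation}
\label{mixed}
\partial_iS_{iij}+\partial_jS_{ijj}+\sum_{l\neq i,j}\partial_lS_{ijl}=-\cL S_{ij}-\partial_zA_i\,\partial_zA_j+\nu_i\nu_jY\ .
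\end{equation}
The corresponding equation for the pair $(j,l)$, differentiated with respect to $x_i$, shows that $\partial_i^2S_{ijl}=0$ for $l\neq i,j$.

Now apply $\partial_i^2\partial_j^2$ to (\ref{mixed}). The sum over $l$ drops out. The operator $\cL$ commutes with $\partial_i$ and $\partial_j$, and $\cL Y''=Y^{(4)}$. By (\ref{ai}), $\partial_i^2\partial_zA_i=-Y(x_i-z)$, and likewise for $j$. With (\ref{nu}) and (\ref{siij}) we find
\begin{multline*}
\partial_i^3(YA_i)+\partial_j^3(YA_j)-Y(x_i-z)\,Y(z-x_j)\\
=\tfrac12(\nu_i-\nu_j)(\nu_i-\nu_j-1)\,Y^{(4)}=0\ .
\end{multline*}
The exponents and the external field have disappeared.

Fix $z$ with $\phi(z)\neq0$, and put
\[
u=x_i-z\ ,\quad t=z-x_j\ ,\quad A(u)=A_i\ ,\quad B(t)=-A_j\ .
\]
Every pair $u,t>0$ with $u+t<\ell$ occurs. We have $A'=V+e_i$ and $B'=V+e_j$, and the last identity is (\ref{fe}). If $Y\equiv0$, then $V$ is affine, hence constant. Otherwise Proposition~\ref{propfe} gives (\ref{cms}). This proves part 1.

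If $ga\neq0$, the proposition also gives $e_i=e_j=-c$. Every index in $J$ belongs to some pair $i<m<j$, so $\sum e_i=-Nc$. Then (\ref{ai}) is (\ref{onebody}) wherever $\phi\neq0$. By continuity (\ref{onebody}) holds on the support of $\phi$, and it is trivial elsewhere. For momentum $k$ the corner value is a multiple of $e^{ikz}$. This proves part 3.

\medskip\noindent
4.) {\em Existence.} We follow \cite{koh08}. For $U=0$, multiplying a translation invariant solution of (\ref{pde}) by $\exp ik(\sum x_i-\sum y_j)$ adds $k^2$ to its energy. So let $k=0$.

List all $2N+1$ coordinates as $\xi_\alpha$, with $q_\alpha=1$ for the $x_i$ and $q_\alpha=-1$ for the $y_j$. Inside $I$,
\[
\log K_0=-\sum_{\alpha<\beta}q_\alpha q_\beta F(\xi_\alpha-\xi_\beta)\ .
\]
The function $f=F'=\lambda a\coth(ax)$ satisfies (\ref{threeterm}) with the constant $-\lambda^2a^2$, and $f^2-f'=V-c+\lambda^2a^2$. Hence
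\[
\sum_\alpha q_\alpha\frac{\partial_\alpha^2K_0}{K_0}
=\sum_{\alpha<\beta}(q_\alpha+q_\beta)(f^2-f')(\xi_\alpha-\xi_\beta)+2\lambda^2a^2\sum_{\alpha<\beta<\gamma}q_\alpha q_\beta q_\gamma\ .
\]
Here $\sum_{\alpha<\beta}(q_\alpha+q_\beta)=2N$ and $\sum_{\alpha<\beta<\gamma}q_\alpha q_\beta q_\gamma=-N$. The right hand side is therefore $2\cV_{N+1}(x)-2\cV_N(y)-2Nc$, which is (\ref{pde}) inside $I$.

At any point of $I$, each $y_j$ coincides with at most one $x_i$. The vanishing distances are thus independent coordinates $s$, and locally $K_0$ is $\prod s_+^\lambda$ times a smooth non--vanishing function. In particular $K_0$ is regular at the corners. For ${\rm Re}\,\lambda>2$ it is $C^2$, so that (\ref{pde}) holds everywhere. As a distribution $K_0$ is holomorphic for ${\rm Re}\,\lambda>-1$, and the identity extends to this range.

\medskip\noindent
5.) {\em One particle.} For $N=1$ put $\alpha=x_1-y$ and $\beta=y-x_2$. For $\epsilon=0$ and translation invariant $K$, Eq.~(\ref{pde}) reads $\partial_\alpha\partial_\beta K=V(\alpha+\beta)K$. The Volterra equation
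\[
R(\alpha,\beta)=1+\int_0^\alpha\!\int_0^\beta V(\alpha'+\beta')\,R(\alpha',\beta')\,d\beta'\,d\alpha'
\]
has a smooth solution, by iteration, and $R=1$ on both axes. Hence $K={\bf 1}_IR$ solves (\ref{pde}) up to the term $\delta(\alpha)\delta(\beta)$. This term is supported at $x_1=x_2$, outside the chamber. The kernel is regular with $\nu=1$, and the other momenta are obtained as in step 4. $\Box$

\subsection{Proof of Proposition \ref{propfe}}
\label{proofprop}

We continue the solution to the complex plane and show that its poles are periods. This strategy is familiar from other functional equations of integrable systems \cite{osh95,kaw00}.

\paragraph{Behaviour at the origin}
If $Y$ equals a constant $\kappa$ on an interval $(0,\delta)$, then (\ref{fe}) gives $2\kappa^2=\kappa^2$, so $\kappa=0$. In particular $Y$ is not constant on $(0,\ell)$.

Since $Y=B'''$, Eq.~(\ref{fe}) can be integrated three times in $t$:
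\begin{equation}
\label{integrated}
\big[Y(u+t)-Y(u)\big]B(t)=Q_u(t)-\partial_u^3\big[B(u+t)A(u)\big]\ ,
\end{equation}
where $Q_u$ is a polynomial of degree at most two. For fixed $u$ the right hand side is smooth across $t=0$. Choosing $u$ with $Y'(u)\neq0$, we see that $tB(t)$ extends smoothly to $t=0$. So, for some $g$, both $B(t)+g/t$ and
\[
Z(t)=Y(t)-6g/t^4
\]
are smooth up to $t=0$.

\paragraph{A differential equation}
The operator $\partial_u-\partial_t$ annihilates $Y(u+t)$. Applying its third power to (\ref{fe}) gives
\[
\partial_u^3\big[Y(u+t)Y(u)\big]-\partial_t^3\big[Y(u+t)Y(t)\big]=(\partial_u-\partial_t)^3\big[Y(u)Y(t)\big]\ .
\]
The constant term of the expansion as $t\to0$ is
\begin{equation}
\label{ode}
(Y^2)'''=\frac g{140}\,Y^{(7)}+2Z(0)\,Y'''+6Z''(0)\,Y'\qquad\mbox{on }(0,\ell)\ .
\end{equation}
If $g\neq0$, this equation can be solved for $Y^{(7)}$, so $Y$ is analytic on all of $(0,\ell)$. If $g=0$, it can be solved for $Y'''$ wherever $Y\neq Z(0)$, and $Y$ is analytic there.

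In both cases $Y$ is analytic near some point $u$ with $Y'(u)\neq0$. By (\ref{integrated}), $B$ then agrees for small $t>0$ with a function which is meromorphic near $0$ and has at most a simple pole there. The same is true for $A$, since $A-B$ is affine.

The resulting germ of $Y$ is not constant. Otherwise it would vanish, (\ref{ode}) would read $(Y^2)'''=0$, and $Y$ would vanish on all of $(0,\ell)$.

\paragraph{Continuation}
Suppose that the germs are meromorphic in $|t|<R$. Then (\ref{fe}) holds for complex arguments with $|u|,|t|,|u+t|<R$. So does (\ref{integrated}), for each $u$ which is not a pole. Solving (\ref{integrated}) for $B(t)$ continues $B$ meromorphically to the disc $|u+t|<R$.

These discs cover $|t|<2R$. All of them contain $t=0$, and any two have a connected intersection, so the continuations agree. Repeating the step, we continue $A$, $B$ and $Y$ meromorphically to $\mathbb C$. From now on the letters denote these continuations. They satisfy (\ref{fe}), (\ref{integrated}) and (\ref{ode}) identically.

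\paragraph{Poles and periods}
Let $\Lambda$ be the common set of poles of $A$, $B$ and $Y$, and let $\omega\in\Lambda$. For generic $u$ the right hand side of (\ref{integrated}) is holomorphic at $t=\omega$. Hence $Y(u+\omega)=Y(u)$, so every pole is a period of $Y$. If $\Lambda$ is not empty, it follows that $0\in\Lambda$, that $g\neq0$, and that $\Lambda$ is the group of periods of $Y$.

For $\omega\in\Lambda$ the difference $\alpha(u)=A(u+\omega)-A(u)$ is a polynomial. Comparing (\ref{fe}) at $u+\omega$ and at $u$ gives
\[
\partial_u^3\big[Y(u+t)\,\alpha(u)\big]=0\ .
\]
Because of the pole at $u=-t$, this forces $\alpha=0$. Thus $A$ itself is $\Lambda$--periodic, with a single simple pole modulo $\Lambda$. No elliptic function has this property, so $\Lambda$ is not a lattice of rank two. This is the point at which the elliptic potential is excluded.

We conclude that $A=A_0+E$, where $E$ is entire and has the periods $\Lambda$, and where
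\[
A_0(u)=\begin{cases}0&\mbox{if }\Lambda=\emptyset\ ,\\ -g/u&\mbox{if }\Lambda=\{0\}\ ,\\ -ga\coth(au)&\mbox{if }\Lambda=(i\pi/a)\,\mathbb Z\ .\end{cases}
\]

\paragraph{Growth}
Three integrations of (\ref{ode}) give
\begin{equation}
\label{square}
Y^2=\frac g{140}\,Y^{(4)}+2Z(0)\,Y+6Z''(0)\,A'+Q\ ,
\end{equation}
with a polynomial $Q$ of degree at most two. Put $M(r)=1+\max_{|u|\leq r}|E'''(u)|$. Let $r\geq1$ and $0<\delta\leq1$, and let $C$ denote constants independent of $r$ and $\delta$.

Fix small discs of equal radius around the points of $\Lambda$. Inside them $E'''$ is bounded, by periodicity. Outside them each derivative of $A_0$ is bounded. For $|u|\leq r$, integration and Cauchy's estimate give
\[
|E'(u)|\leq Cr^2M(r)\ ,\qquad|E^{(7)}(u)|\leq C\delta^{-4}M(r+\delta)\ .
\]
So (\ref{square}) implies
\[
M(r)^2\leq Cr^2\delta^{-4}M(r+\delta)\ .
\]
Apply this successively with $\delta=2^{-1},2^{-2},\ldots$. All radii stay below $r+1$, and we obtain
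\[
\log M(r)\leq\sum_{n\geq1}2^{-n}\log\big(C(r+1)^2\,16^n\big)\ .
\]
Thus $M(r)=O(r^2)$, and $E$ is a polynomial.

\paragraph{The polynomial part}
If $\Lambda$ has rank one, then $E$ is periodic and hence constant.

In the two other cases suppose that $E'''$ has degree $d\geq0$. Replace $(u,t)$ by $(\rho u,\rho t)$ in (\ref{fe}) and let $\rho\to\infty$. The leading terms give
\[
\partial_u^3\big[(u+t)^du^{d+3}\big]+\partial_t^3\big[(u+t)^dt^{d+3}\big]=(d+1)(d+2)(d+3)\,u^dt^d\ .
\]
The coefficient of $u^dt^d$ on the left is twice that on the right, a contradiction. So $E'''=0$. As $Y$ does not vanish identically, $\Lambda=\emptyset$ is impossible. Hence $g\neq0$ in all cases.

Finally, the pole of order seven of (\ref{fe}) at $u+t=0$ has a coefficient proportional to $A(u)+B(-u)$. This must vanish, so $B'(u)=A'(-u)$. The constant $A'-B'$ is then an odd function, and therefore zero. Thus $A'=B'$ is even, and for $\Lambda=\{0\}$ the affine function $E'$ is a constant $e$.

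Since $g\neq0$, the original functions are analytic on $(0,\ell)$, and they agree there with their continuations. $\Box$

\section{Conclusions}

For kernels which are regular at the corners, a creation operator from $N$ to $N+1\geq3$ particles exists exactly for the rational, hyperbolic and trigonometric CMS potentials. Neither a non--factorising kernel nor an external field enlarges this list of pair potentials. In the hyperbolic and trigonometric cases the quadratic dispersion relation is forced as well.

Two questions are left open. The first is whether regularity at the corners can be dropped, so that any non--zero distribution supported in $I$ and solving (\ref{pde}) forces (\ref{cms}). Our proof does not reach that far. It takes the logarithm of the symbol, and so it fails already when the corner value vanishes identically. The second is to find all external fields which admit a creation function. Proposition~\ref{proptrap} shows that the harmonic trap is among them for the rational model.

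\begin{thebibliography}{99}

\bibitem{cal71} F.~Calogero, J. Math. Phys. {\bf 12} (1971) 419.

\bibitem{sut71} B.~Sutherland, Phys. Rev. A {\bf 4} (1971) 2019.

\bibitem{oko97} A.~Okounkov, G.~Olshanski, {\em Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. {\bf 4} (1997) 69.

\bibitem{kuz03} V.~Kuznetsov, V.~Mangazeev, E.~Sklyanin, {\em Q-operator and factorised separation chain for Jack polynomials}, Indag. Math. {\bf 14} (2003) 451.

\bibitem{guh02} T.~Guhr, H.~Kohler, {\em Recursive construction for a class of radial functions I}, J. Math. Phys. {\bf 43} (2002) 2707.

\bibitem{koh08} H.~Kohler, {\em Exact diagonalisation of 1-d interacting spinless Fermions}, arXiv:0801.0132.

\bibitem{bor15} A.~Borodin, V.~Gorin, {\em General $\beta$-Jacobi corners process and the Gaussian free field}, Comm. Pure Appl. Math. {\bf 68} (2015) 1774.

\bibitem{che26} L.~Cherepanov, S.~Khoroshkin, {\em On Borodin--Gorin presentation of Heckman--Opdam $\mathfrak{gl}_n$ hypergeometric function}, arXiv:2610.30304.

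\bibitem{hal15} M.~Halln\"as, S.~Ruijsenaars, {\em A recursive construction of joint eigenfunctions for the hyperbolic nonrelativistic Calogero--Moser Hamiltonians}, Int. Math. Res. Not. (2015) 10278.

\bibitem{bel25} N.~Belousov, L.~Cherepanov, S.~Derkachov, S.~Khoroshkin, {\em Calogero--Sutherland hyperbolic system and Heckman--Opdam $\mathfrak{gl}_n$ hypergeometric function}, arXiv:2508.18864.

\bibitem{ram18} K.~Ramanan, M.~Shkolnikov, {\em Intertwinings of $\beta$-Dyson Brownian motions of different dimensions}, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 54} (2018) 1152.

\bibitem{sut75} B.~Sutherland, Phys. Rev. Lett. {\bf 34} (1975) 1083.

\bibitem{cal75} F.~Calogero, Lett. Nuovo Cimento {\bf 13} (1975) 507.

\bibitem{osh95} T.~Oshima, H.~Sekiguchi, {\em Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo {\bf 2} (1995) 1.

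\bibitem{mar86} V.~A.~Marchenko, {\em Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.

\bibitem{lan10} E.~Langmann, {\em Source identity and kernel functions for elliptic Calogero--Sutherland type systems}, arXiv:1003.0857.

\bibitem{ata19} F.~Atai, E.~Langmann, {\em Exact solutions by integrals of the non-stationary elliptic Calogero--Sutherland equation}, arXiv:1908.00529.

\bibitem{kor26} P.~Koroteev, {\em The Diamond of Integrability}, arXiv:2612.14966.

\bibitem{for05} P.~Forrester, E.~Rains, {\em Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields {\bf 131} (2005) 1.

\bibitem{cor25} F.~Correa, L.~Inzunza, O.~Lechtenfeld, {\em Coupling and particle number intertwiners in the Calogero model}, arXiv:2504.01177.

\bibitem{cha98} O.~Chalykh, M.~Feigin, A.~Veselov, {\em New integrable generalizations of Calogero--Moser quantum problem}, J. Math. Phys. {\bf 39} (1998) 695.

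\bibitem{fel09} G.~Felder, A.~Veselov, {\em Baker--Akhiezer function as iterated residue and Selberg-type integral}, Glasgow Math. J. {\bf 51A} (2009) 59.

\bibitem{kaw00} N.~Kawazumi, Y.~Shibukawa, {\em The meromorphic solutions of the Bruschi--Calogero equation}, Publ. RIMS {\bf 36} (2000) 85.

\end{thebibliography}

\end{document}
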